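# Local isometries of separable C\*-algebras are surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isometry group of every separable C\*-algebra is algebraically reflexive: a linear map that agrees at each point with some surjective linear isometry is itself surjective. The same holds for real-linear isometries and for the self-adjoint part. This settles the closing problem of Cabello Sánchez and Molnár for all separable C\*-algebras and answers a question of Mori. We also prove that the isometry and automorphism groups of every separable uniform algebra are algebraically reflexive.

## 1. Introduction

Let $\operatorname{Iso}(X)$ be the group of surjective linear isometries of a real or complex Banach space $X$. A linear map $T:X\to X$ is a *local isometry* if for each $x$ there is $\Phi_x\in\operatorname{Iso}(X)$ with $Tx=\Phi_xx$. The group is *algebraically reflexive* if every local isometry belongs to it.

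### Known results

Molnár and Zalar [MZ] proved algebraic reflexivity for complex $C(K)$ with $K$ compact and first countable. Cabello Sánchez and Molnár [CM] treated many classical spaces, including the algebras $A(K)$ for compact plane sets whose complement has finitely many components. They closed by asking about separable $C_0(X)$, in the hope of then reaching "some classes of separable C\*-algebras".

Function spaces were studied further in [JR, Ca], and we claim no novelty for complex-linear maps on commutative C\*-algebras. Noncommutative results concern particular algebras, such as $B(H)$ [M1], its suspension [MG], and extensions arising in BDF theory [M2].

Mori [Mo] and Oi [Oi] extended the Molnár–Zalar theorem to real-linear and to nonlinear 2-local isometries. Mori asked whether this extension holds for every unital separable C\*-algebra [Mo, Question 4.7].

The strongest general result I know is due to Tian and Xu [TX, Theorem 6.1]. They show that an *algebra endomorphism* of a separable C\*-algebra that agrees at each point with a *\*-automorphism* is surjective, which answers [Mo, Question 4.11]. Their proof uses the fact that agreement with a \*-automorphism at $h+ib$ gives agreement at both self-adjoint elements $h$ and $b$. This is unavailable for isometries, which need not preserve adjoints.

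### New results

**Theorem A.** *Let $A$ be a separable C\*-algebra, unital or not. The isometry group of each of the following spaces is algebraically reflexive:*

- *(a) the complex Banach space $A$;*
- *(b) $A$ regarded as a real Banach space;*
- *(c) the real Banach space $A_{sa}$ of self-adjoint elements.*

A *Jordan homomorphism* will mean a complex-linear map preserving adjoints and squares.

**Corollary B.** *Let $A$ be a separable C\*-algebra.*

1. *If $A$ is unital, every map $A\to A$ that agrees at each pair of points with some surjective isometry is surjective. No linearity is assumed of the map or of the isometries.*
2. *Every complex-linear map $A\to A$ that agrees at each self-adjoint element with some Jordan automorphism is a Jordan automorphism.*
3. *If $X$ is a second countable locally compact Hausdorff space, then $\operatorname{Iso}(C_0(X))$ is algebraically reflexive for both real and complex scalars.*

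Part 1 answers Mori's Question 4.7. Part 2 contains [TX, Theorem 6.1], while assuming no multiplicativity and testing only self-adjoint elements.

These results follow from one statement.

**Theorem C.** *Let $A$ be a separable C\*-algebra and let $T:A_{sa}\to A$ be real-linear. Suppose that for each $a\in A_{sa}$ there is a Jordan automorphism $J_a$ of $A$ with*
$$(Ta)^*(Ta)=J_a(a^2).$$
*Then there is a Jordan automorphism $J$ with $(Tb)^*(Tc)=J(b)J(c)$ for all $b,c\in A_{sa}$.*

We also extend the result of [CM] on $A(K)$ to all compact $K\subset\mathbb C^n$, and more generally as follows.

**Theorem D.** *The isometry group and the automorphism group of every separable uniform algebra are algebraically reflexive.*

The use of peak functions in this subject goes back to [MZ]. Peak elements also appear in [TX], and the category arguments in Lemmas 2(b) and 6 below are close relatives of [TX, Lemmas 4.3 and 4.2]. The main new steps are the recovery of the Jordan structure in Section 3 and the surjectivity argument in Section 4.

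## 2. Preliminaries

Throughout Sections 2–5, $A\ne0$ is a separable C\*-algebra, $h\in A$ is a strictly positive contraction, and $1$ is the unit of $A^{**}$. Representations are nondegenerate. Representations and functionals are extended normally to $A^{**}$. The vector state of a unit vector $\zeta$ is $\omega_\zeta$.

Let $Q$ be the weak\* compact set of positive functionals of norm at most one. Fix a dense sequence $(x_m)$ in the unit ball of $A$. The norm $\|g\|_w=\sum_m2^{-m}|g(x_m)|$ induces the weak\* topology on bounded subsets of $A^*$.

Recall that Jordan homomorphisms are positive and preserve the product $xyx$. We use basic C\*-theory [Di, Pe] and the following facts.

**(F1) Kadison transitivity** [Di, 2.8.3], [Pe, 2.7.5]. Let $\pi_1,\dots,\pi_r$ be pairwise inequivalent irreducible representations. Let $X_i$ be self-adjoint operators on their spaces, and let $L_i$ be finite-dimensional subspaces. There is $b\in A_{sa}$ with $\pi_i(b)=X_i$ on $L_i$ and $\|b\|\le2\max\|X_i\|$.

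**(F2)** Let $J$ be a Jordan automorphism and $\pi$ an irreducible representation. There are an irreducible representation $\rho$ and a unitary or antiunitary $W$ such that
$$\rho(Jb)=W\pi(b)W^{-1}\qquad(b\in A_{sa}).$$
Indeed, $\pi J^{-1}$ maps onto the prime ring $\pi(A)$, so it is multiplicative or antimultiplicative [He]. In the second case, compose it with a transposition.

Consequently $\omega_\zeta\circ J^{-1}=\omega_{W\zeta}$. Also, $P\mapsto J(P)$ is a homeomorphism of the primitive ideal space $\operatorname{Prim}A$, and $\|Jb+J(P)\|=\|b+P\|$ for $b\in A_{sa}$.

**(F3) Wigner's theorem, without surjectivity** [Ge]. A map from the rays of one Hilbert space to those of another that preserves transition probabilities is induced by a linear or conjugate-linear isometry.

**(F4)** Let $\Phi$ be a surjective real-linear isometry of $A$ or of $A_{sa}$. There are a unitary $u\in A^{**}$ and a Jordan automorphism $J$ of $A$ with $\Phi b=uJ(b)$ for $b\in A_{sa}$.

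For unital algebras this is due to Kadison [K1], [K2, Theorem 2] and Dang [Da]; see also [Mo, Lemma 4.3]. In general, apply the unital case to $\Phi^{**}$. The resulting Jordan automorphism $J$ of $A^{**}$ satisfies $J(a)=|\Phi a|\in A$ for $a\in A_+$. Thus $J(A_{sa})$ is a closed subspace of $A_{sa}$ that is weak\* dense in its bidual, and so it equals $A_{sa}$.

### Peak elements

Let $\pi$ be irreducible on $H$, and let $L\neq0$ be a finite-dimensional subspace with projection $P_L$. Let $F_L$ be the convex hull of the vector states from $L$. By (F1), it is a copy of the state space of $B(L)$. A positive contraction $a\in A$ *peaks on $L$* if
$$\{\sigma\in Q:\sigma(a)=1\}=F_L.$$
If $L=\mathbb C\zeta$, we say that $a$ *peaks at* $\omega=\omega_\zeta$. In that case $a^m$ decreases to the support projection $p_\omega\in A^{**}$.

If $c$ is a positive contraction and a state $\sigma$ satisfies $\sigma(c^2)=1$, then $\sigma(cxc)=\sigma(x)$ for all $x$. In particular, if $a$ peaks at $\omega$ and $\omega(c)=1$, then $cac$ also peaks at $\omega$.

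**Lemma 1.** *Some element peaks on $L$.*

*Proof.* Let $N=\{x\in A:\pi(x)L=0\}$. Put $k=\sum2^{-m}y_m^*y_m$, where $(y_m)$ is dense in the unit ball of $N$. By (F1) and functional calculus, there is a positive contraction $c\in A$ with $\pi(c)=1$ on $L$. Set $a=c(1-k)c$, so that $\pi(a)=1$ on $L$.

Suppose $\sigma\in Q$ and $\sigma(a)=1$. Then $\sigma(c^2)=1$ and $\sigma(k)=0$, so $\sigma$ vanishes on $N+N^*$.

If $P_L\pi(x)P_L=0$, apply (F1) to the real and imaginary parts of $\pi(x)P_L$. This gives $y\in A$ with $\pi(y)P_L=\pi(x)P_L$ and $\pi(y^*)P_L=0$. Hence $x=(x-y)+y\in N+N^*$.

Thus $\sigma$ factors through compression to $L$. The induced functional on $B(L)$ is unital, and it is positive by (F1). So $\sigma\in F_L$. ∎

For a unit vector $\zeta\in H$, put
$$C_\zeta=\{a\in A:0\le a\le1,\ \pi(a)\zeta=\zeta\}.$$

**Lemma 2.**

- *(a) If $b\in A_{sa}$ and $\zeta$ is an eigenvector of $\pi(b)$, then $b$ lies in the real span of $C_\zeta$.*
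- *(b) There is an element $a$ peaking at $\omega_\zeta$ such that $\pi(a)$ has a cyclic vector.*

*Proof.* (a) Fix $c\in C_\zeta$. After subtracting a multiple of $c$ and taking positive and negative parts, we may assume $0\le b\le1$ and $\pi(b)\zeta=0$. The element $c'=\min(c+b,1)$ belongs to $C_\zeta$ and satisfies $c'\ge(c+b)/2\ge b/2$. Therefore $c'-b/2\in C_\zeta$ as well.

(b) We apply Baire's theorem in the closed convex set $C_\zeta$. Let $O_n$ consist of those $a\in C_\zeta$ with $\sigma(a)<1$ for all $\sigma\in Q$ satisfying $\|\sigma-\omega_\zeta\|_w\ge1/n$. It is open by compactness. It is dense because it contains $(1-t)a+ta_0$ whenever $a\in C_\zeta$, $0<t\le1$ and $a_0$ peaks at $\omega_\zeta$.

For nonempty $U,U'$ in a countable base of $H$, let $O_{U,U'}$ consist of those $a\in C_\zeta$ for which $q(\pi(a))U$ meets $U'$ for some polynomial $q$. This set is open.

To prove density, take $a\in C_\zeta$, $\varepsilon>0$, $\xi\in U$ and $\xi'\in U'$. Approximate $\pi(a)$ within $\varepsilon/2$ by a positive contraction $X$ with finite spectrum and $X\zeta=\zeta$. The vectors $\zeta,\xi,\xi'$ lie in a finite-dimensional $X$-invariant subspace $L$. Change $X$ on $L$ by at most $\varepsilon/2$ so that $X|_L$ has simple eigenvalues in $[0,1]$, keeping $X\zeta=\zeta$.

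By (F1), there is $b\in A_{sa}$ with $\|b\|\le2\varepsilon$ and $\pi(a+b)=X$ on $L$. Truncating $a+b$ to $[0,1]$ gives $a'\in C_\zeta$ with $\|a'-a\|\le4\varepsilon$ and $\pi(a')=X$ on $L$. The cyclic vectors of $X|_L$ are dense in $L$, so $a'\in O_{U,U'}$.

Now choose $a$ in all the sets $O_n$ and $O_{U,U'}$. It peaks at $\omega_\zeta$. Each set $\bigcup_q q(\pi(a))^{-1}(U')$ is open and dense in $H$, and any vector in all these sets is cyclic. ∎

### A category lemma

A real-linear functional $g$ *supports* a seminorm $p$ at $a$ if $g\le p$ and $g(a)=p(a)$.

**Lemma 3.** *Let $\mathcal N$ be a countable family of continuous seminorms on a separable real Banach space. All $a$ in a comeagre set have the following property. If $p,q\in\mathcal N$ satisfy $p(a)=q(a)$, and $g,g'$ support $p,q$ respectively at $a$, then $g=g'$.*

*Proof.* By Mazur's theorem [Ph, Theorem 1.20], each $p\in\mathcal N$ is Gateaux differentiable on a comeagre set. The boundary of each closed set $\{p=q\}$ is nowhere dense. Take a common point of differentiability $a$ outside all these boundaries. If $p(a)=q(a)$, then $p=q$ near $a$, so both $g$ and $g'$ equal the derivative of $p$ at $a$. ∎

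## 3. Recovering the Jordan structure

Fix $T$ and the maps $J_a$ as in Theorem C. Then $T$ is isometric, and $|Ta|=J_a(a)$ for $a\ge0$. Let $v\in A^{**}$ be a weak\* cluster point of $(T(h^{1/n}))_n$, so that $\|v\|\le1$.

Call a state $\psi$ a *lift* of a pure state $\omega$ if
$$\operatorname{Re}\psi(v^*Tb)=\omega(b)\qquad(b\in A_{sa}).$$
Distinct pure states cannot have a common lift.

**Lemma 4.** *Let $\omega$ be a pure state.*

*(a) Suppose that $\rho$ is a representation and $\xi,\eta$ are unit vectors with*
$$\operatorname{Re}\langle\rho(Tb)\xi,\eta\rangle=\omega(b)\qquad(b\in A_{sa}).\tag{1}$$
*Then $\omega_\xi$ is a lift of $\omega$.*

*(b) Suppose that a vector state $\omega_\xi$ of $\rho$ is a lift of $\omega$, and that $a\in A$ is a positive contraction with $\omega(a)=1$. Then*
$$\rho(Ta)\xi=\rho(v)\xi,\qquad \rho(Ta)^*\rho(v)\xi=\xi,\qquad \omega_\xi(J_aa)=1.$$

*(c) The state $\omega$ has exactly one lift $\tilde\omega$. It equals $\omega\circ J_a^{-1}$ whenever $a$ peaks at $\omega$. In particular, $\tilde\omega$ is pure.*

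*Proof.* (a) Taking $b=h^{1/n}$ gives $\operatorname{Re}\langle\rho(v)\xi,\eta\rangle=1$. Hence $\eta=\rho(v)\xi$.

(b) We have $\operatorname{Re}\langle\rho(Ta)\xi,\rho(v)\xi\rangle=1$, and $Ta$ and $v$ are contractions. Equality in the Cauchy–Schwarz inequality gives the first two formulas. These imply $\omega_\xi(J_a(a^2))=1$, and the third formula follows because $a^2\le a\le 1$.

(c) By Hahn–Banach, the functional $Tb\mapsto\omega(b)$ extends to the real part of some $f\in A^*$ with $\|f\|=1$. Polar decomposition writes $f=\langle\rho(\cdot)\xi,\eta\rangle$ with unit vectors $\xi,\eta$. So a lift exists by (a). If $\psi$ is any lift and $a$ peaks at $\omega$, then (b) gives $(\psi\circ J_a)(a)=1$. Thus $\psi\circ J_a=\omega$. ∎

**Lemma 5.** *For each irreducible representation $\pi$ on $H$, there are an irreducible representation $\tilde\pi$ on a space $\tilde H$ and a unitary or antiunitary $V=V_\pi:H\to\tilde H$ such that*
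$$\widetilde{\omega_\zeta}=\omega_{V\zeta},\qquad \tilde\pi\big((Tb)^*Tc\big)=V\pi(b)\pi(c)V^{-1}$$
*for all unit vectors $\zeta\in H$ and all $b,c\in A_{sa}$.*

*Proof. Step 1: construction of $V$.* Let $L\subset H$ be two-dimensional and let $a$ peak on $L$. Take $\rho,W$ from (F2) for $J_a$ and $\pi$.

For a unit vector $\zeta\in L$, Lemma 4 shows that $\widetilde{\omega_\zeta}\circ J_a$ is a pure state in $F_L$. Hence $\widetilde{\omega_\zeta}=\omega_\xi$ for a unit vector $\xi\in WL$, and $\rho(Ta)\xi=\rho(v)\xi$. Distinct pure states have distinct lifts, so these vectors $\xi$ span $WL$. Thus $\rho(Ta)=\rho(v)$ on $WL$. Also, $\rho((Ta)^*Ta)=1$ on $WL$.

For $\psi\in F_{WL}$, define a functional on $A_{sa}$ by $(R\psi)(b)=\operatorname{Re}\psi(v^*Tb)$. It has norm at most one and takes the value one at the positive contraction $a$. It is therefore a state, and it belongs to $F_L$.

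The affine map $R:F_{WL}\to F_L$ is onto, since its range contains every pure state in $F_L$. Both sets are three-dimensional Euclidean balls (Bloch balls), so $R$ is an orthogonal transformation. The transition probability between pure states with Bloch vectors $r,r'$ is $(1+r\cdot r')/2$, so $R$ preserves it.

Fix a unit vector $\zeta_0\in H$, and let $\tilde\pi$ be the GNS representation of $\widetilde{\omega_{\zeta_0}}$. We have shown that lifting maps the vector states of $\pi$ to vector states of $\tilde\pi$ and preserves transition probabilities. By (F3), there is a linear or conjugate-linear isometry $V:H\to\tilde H$ with $\widetilde{\omega_\zeta}=\omega_{V\zeta}$. If $\dim H=1$, this conclusion is immediate.

*Step 2: intertwining.* We claim that, for all $b\in A_{sa}$ and $\zeta\in H$,
$$\tilde\pi(Tb)V\zeta=\tilde\pi(v)V\pi(b)\zeta,\qquad \tilde\pi(Tb)^*\tilde\pi(v)V\zeta=V\pi(b)\zeta.\tag{2}$$
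Both identities are real-linear in $b$ and in $\zeta$. Lemma 4(b) gives them when $\|\zeta\|=1$ and $b\in C_\zeta$. By Lemma 2(a), they hold whenever $\zeta$ is an eigenvector of $\pi(b)$.

In general, let $L=\operatorname{span}\{\zeta,\pi(b)\zeta\}$. Choose $b'\in A_{sa}$ with $\pi(b')=P_L\pi(b)P_L$ on $L$. Then $\pi(b-b')\zeta=0$, and $\zeta$ is a sum of eigenvectors of $\pi(b')$. This proves (2). Combining its two identities gives
$$\tilde\pi\big((Tb)^*Tc\big)V=V\pi(b)\pi(c).\tag{3}$$

*Step 3: $V$ is onto.* Choose $a$ as in Lemma 2(b) for $\zeta_0$. Since $\widetilde{\omega_{\zeta_0}}=\omega_{\zeta_0}\circ J_a^{-1}$, fact (F2) gives a unitary or antiunitary $W:H\to\tilde H$ with
$$\tilde\pi(J_a(a^2))=W\pi(a)^2W^{-1}.$$
By (3), $W^{-1}V$ commutes with $\pi(a)^2$. Hence $(W^{-1}V)^2$ is a complex-linear isometry commuting with $\pi(a)$.

The commutant of a self-adjoint operator with a cyclic vector is an abelian von Neumann algebra. So this isometry is unitary, and $V$ is onto. ∎

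**Lemma 6.** *The representations $\tilde\pi$ are jointly faithful.*

*Proof.* For a nonempty open set $U\subset\operatorname{Prim}A$, put $\|x\|_U=\sup_{P\in U}\|x+P\|$. We first show that all $a$ in an open dense subset of $A_{sa}$ satisfy
$$|\omega(a)|=\|a\|_U>0\quad\text{for some pure state $\omega$ with }\ker\pi_\omega\in U.\tag{4}$$

Write $U=\{P:D\not\subset P\}$ for a closed ideal $D$. Put $M=\bigcap_{P\in U}P$, so that $\|a\|_U=\|a+M\|$. Consider the open condition
$$\|a+M\|>\|a+(M+D)\|.$$
It implies (4), because a pure state of $A/M$ that norms $a+M$ cannot then vanish on $D$.

To prove density, take $a\in A_{sa}$ and $\varepsilon>0$. Choose a pure state $\omega$ with $\ker\pi_\omega\in U$ and $|\omega(a)|>\|a\|_U-\varepsilon/2$. Choose a positive contraction $k\in D$ with $\omega(k)>1/2$. For a suitable sign, $a'=a\pm\varepsilon k$ satisfies
$$\|a'+M\|>\|a+M\|\ge\|a'+(M+D)\|.$$

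Since $A$ is separable, $\operatorname{Prim}A$ has a countable base $\mathcal B$ of nonempty open sets. Choose $a$ satisfying (4) for every $U\in\mathcal B$, and satisfying Lemma 3 for the seminorms $b\mapsto\|b\|_U$ and $b\mapsto\|Tb\|_U$, where $U\in\mathcal B$.

Suppose that $I=\bigcap_\pi\ker\tilde\pi$ is nonzero. Choose $U\in\mathcal B$ with $J_a(U)\subset\{P:I\not\subset P\}$. Take $\omega$ as in (4), and put $P=\ker\pi_\omega$ and $r=\|a\|_U$. Choose $U'\in\mathcal B$ with $J_a(P)\in U'\subset J_a(U)$.

For every primitive ideal $P'$, the hypothesis on $T$ and (F2) give $\|Ta+J_a(P')\|=\|a+P'\|$. Therefore
$$\|Ta\|_{U'}=r=\|a\|_U.$$

Let $(\rho,\xi)$ be the GNS pair of $\omega\circ J_a^{-1}$. Then $\ker\rho=J_a(P)$ and $\|\rho(Ta)\xi\|^2=\omega(a^2)=r^2$. Put $\eta=\rho(Ta)\xi/r$ and $s=\operatorname{sign}\omega(a)$.

The functional $b\mapsto\operatorname{Re}\langle\rho(Tb)\xi,\eta\rangle$ supports $\|T(\cdot)\|_{U'}$ at $a$, and $s\omega$ supports $\|\cdot\|_U$ at $a$. By Lemma 3, they coincide. So (1) holds for $\xi$ and $s\eta$, and $\omega_\xi=\tilde\omega$.

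Thus $\rho$ is equivalent to one of the representations $\tilde\pi$. This gives $I\subset J_a(P)$, contrary to the choice of $U$. ∎

Now define $\theta(b)=|Tb_+|-|Tb_-|$ for $b\in A_{sa}$. Lemma 5 and uniqueness of positive square roots give
$$\tilde\pi(\theta b)=V_\pi\pi(b)V_\pi^{-1}.\tag{5}$$
By Lemma 6, $\theta$ is real-linear, isometric, and preserves squares. Its complex-linear extension is a Jordan homomorphism $A\to A$, and
$$(Tb)^*Tc=\theta(b)\theta(c),\qquad \tilde\omega\circ\theta=\omega,\qquad \theta(a)=J_a(a)\quad(a\ge0).\tag{6}$$
To prove Theorem C, it remains to show that $\theta$ is onto.

## 4. Surjectivity

Suppose that $\theta$ is not onto. Then there is a hermitian $f\in A^*$ with $\|f\|=1$ and $f\circ\theta=0$. Let $f=f_+-f_-$ be its Jordan decomposition, and put $|f|=f_++f_-$ and $\varphi=|f|\circ\theta$.

We will approximate $f$ by combinations of lifts and encode all the pure states involved in one positive element $a$. This will force $\|f\circ J_a\|<1$, which is impossible.

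Choose one $\pi$ from each equivalence class of irreducible representations. The lifts are exactly the vector states of the corresponding $\tilde\pi$. These representations are pairwise inequivalent, because $\tilde\omega\circ\theta=\omega$. By Lemma 6 and Hahn–Banach, every state is a weak\* limit of convex combinations of lifts [Di, 3.4.1].

### Step 1. If $c$ peaks at a pure state, then $\varphi(c^m)\to0$

Let $c$ peak at $\omega$. Then $\theta(c)=J_c(c)$ peaks at $\tilde\omega$, so $\theta(c^m)$ decreases to $p_{\tilde\omega}$. Hence $f(p_{\tilde\omega})=0$, and by Lemma 1 this holds for every pure state $\omega$.

Let $z\in A^{**}$ be the central support of $\bigoplus\tilde\pi$. Then $zA^{**}\cong\prod_\pi B(\tilde H_\pi)$, and its minimal projections are the $p_{\tilde\omega}$. So $f$ vanishes on $zA^{**}$. Since $z$ is central, $|f|(z)=0$. Therefore
$$\varphi(c^m)\to|f|(p_{\tilde\omega})=0.$$

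### Step 2. An inductive construction

We construct disjoint finite sets $S_n$ of positive integers, hermitian functionals $g_n$ with $\|g_n\|\le1$, and positive contractions $k_n\in A$ with $\varphi(k_n)<1/50$. For $j\in S_n$ we construct real numbers $t_j$, pure states $\omega_j$, and positive contractions $d_j,e_j\in A$.

Writing $f_n=\sum_{j\in S_n}t_j\tilde\omega_j$, we require:

- **(i)** $\|g_n-f\|_w<1/n$, $\ \|g_n-f_n\|\le2/5$, and $\sum_{j\in S_n}|t_j|\le1$.
- **(ii)** For $j\in S_n$, we have $d_je_j=e_j$ and $\omega_j(e_j)=1$. Every state $\sigma$ with $\sigma(d_j)=1$ satisfies $\|\sigma-\omega_j\|_w<1/n$.
- **(iii)** The elements $d_j$ with $j\in S_1\cup\dots\cup S_n$ are pairwise orthogonal and satisfy $k_{n+1}d_j=d_j$.

Start with $k_1=0$. Suppose that the stages before $n$ are complete, and write $k=k_n$.

*The functionals.* Approximate $f_\pm$ weak\* by functionals $g^\pm$, each equal to $\|f_\pm\|$ times a convex combination of lifts. We can arrange that $g_n=g^+-g^-$ satisfies $\|g_n-f\|_w<1/n$, and that the state $\gamma=g^++g^-$ satisfies $\gamma(\theta k)<1/50$.

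Put $y=(1-2\theta(k))_+$ and $f_n(x)=g_n(yxy)$. We have $(1-y)^2\le2\theta(k)$ and
$$x-yxy=(1-y)x+yx(1-y).$$
The Cauchy–Schwarz inequality gives
$$\|g_n-f_n\|\le2\sum_\pm\|g^\pm\|^{1/2}g^\pm\big((1-y)^2\big)^{1/2}\le2\gamma\big((1-y)^2\big)^{1/2}\le\frac25.$$

The functional $f_n$ is represented by finite-rank self-adjoint operators on finitely many spaces $\tilde H_\pi$. Their total trace norm is at most one, and their ranges lie in the ranges of the operators $\tilde\pi(y)$. Diagonalizing them gives
$$f_n=\sum_{j\in S_n}t_j\tilde\omega_j,\qquad \omega_j=\omega_{\zeta_j},\qquad\sum_{j\in S_n}|t_j|\le1.$$
Here $\zeta_j$ is a unit vector for one of the chosen representations $\pi_j$, and vectors belonging to the same representation are orthogonal. This proves (i). By (5), each $\zeta_j$ lies in the spectral subspace of $\pi_j(k)$ for $[0,1/2]$.

*Orthogonal peak elements.* Let $w:[0,1]\to[0,1]$ be continuous, equal to one on $[0,1/2]$ and zero on $[2/3,1]$. Put $k'=(3k-2)_+\in A$. Then $k'\le k$ and $w(k)k'=0$.

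By (F1), choose $b\in A_{sa}$ with $\pi_j(b)\zeta_j=j\zeta_j$ for $j\in S_n$. The element $b'=w(k)bw(k)\in A$ satisfies the same equations, and $b'k'=0$. The elements
$$q_j=(1-2|b'-j|)_+\in A$$
are pairwise orthogonal positive contractions with $q_jk'=0$ and $\omega_j(q_j)=1$.

Let $a_j$ peak at $\omega_j$, and put $c_j=q_ja_jq_j$. Then $c_j$ peaks at $\omega_j$. The $c_j$ are orthogonal to each other and to $k'$.

*Cutting down.* For $0<\delta<1/3$ and $l=1,2,3$, let $\chi_l$ be zero on $[0,1-l\delta]$, one on $[1-(l-1)\delta,1]$, and affine in between. Put
$$e_j=\chi_1(c_j),\qquad d_j=\chi_2(c_j),\qquad k_{n+1}=k'+\sum_{j\in S_n}\chi_3(c_j).$$

If a state $\sigma$ satisfies $\sigma(d_j)=1$, then $\sigma(c_j)\ge1-\delta$. Since $c_j$ peaks at $\omega_j$ and $Q$ is compact, (ii) holds for small $\delta$.

By Step 1, the spectral measure of $c_j$ with respect to $\varphi$ has no atom at $1$. Hence $\varphi(\chi_3(c_j))\to0$ as $\delta\to0$, and $\varphi(k_{n+1})<1/50$ for small $\delta$. As an orthogonal sum of positive contractions, $k_{n+1}$ is a positive contraction.

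For an earlier index $i$, the equation $kd_i=d_i$ gives $k'd_i=d_i$. Hence $c_jd_i=c_jk'd_i=0$ for $j\in S_n$. Together with $\chi_3\chi_2=\chi_2$, this proves (iii) and completes the induction.

### Step 3. Encoding the construction in one element

For each index $i$, the set
$$\Lambda_i=\{t>0:d_ix=tx\text{ for some }0\ne x\in A\}$$
is countable. Indeed, norm-one solutions $x,x'$ for different values of $t$ satisfy $x^*x'=0$. Hence $\|x-x'\|\ge1$, and $A$ is separable.

We can therefore choose $0<\lambda_j<2^{-j}$ recursively so that $\lambda_j/\lambda_i\notin\Lambda_i$ whenever $i\ne j$. Put
$$a=\sum_j\lambda_jd_j\in A_+.$$
We claim that
$$x\in A,\quad ax=\lambda_jx\quad\Longrightarrow\quad d_jx=x.\tag{7}$$
For $i\ne j$, multiplication by $d_i$ gives $d_i(d_ix)=(\lambda_j/\lambda_i)d_ix$. So $d_ix=0$. It follows that $\lambda_jx=ax=\lambda_jd_jx$, which proves (7).

### Step 4. The contradiction

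By (6), the Jordan homomorphism $\beta=J_a^{-1}\theta$ fixes $a$. By (ii) and (iii), $ae_j=\lambda_je_j$, and so $e_j(a-\lambda_j)^2e_j=0$. Expanding and applying $\beta$ gives
$$\beta(e_j)(a-\lambda_j)^2\beta(e_j)=0.$$
Hence $a\beta(e_j)=\lambda_j\beta(e_j)$. By (7), $d_j\beta(e_j)=\beta(e_j)$. Since $\beta(e_j)$ is a positive contraction, $\beta(e_j)\le d_j$.

The state $\tilde\omega_j\circ J_a$ takes the value $\tilde\omega_j(\theta e_j)=\omega_j(e_j)=1$ at $\beta(e_j)$. It therefore takes the value one at $d_j$. By (ii),
$$\|\tilde\omega_j\circ J_a-\tilde\omega_j\circ\theta\|_w<1/n\qquad(j\in S_n).$$
By (i), $f_n\circ(J_a-\theta)\to0$ weak\*. Thus, for every self-adjoint contraction $b$,
$$|f(J_ab)|=|f(J_ab-\theta b)|=\lim_n|g_n(J_ab-\theta b)|\le\frac25\|J_ab-\theta b\|\le\frac45.$$
But $J_a$ maps the unit ball of $A_{sa}$ onto itself, and $\|f\|=1$. This contradiction shows that $\theta$ is onto. Theorem C follows with $J=\theta$. ∎

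## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Let $T$ be a real-linear local isometry of $A$ or of $A_{sa}$. By (F4), $Ta=\Phi_aa=u_aJ_a(a)$ for $a\in A_{sa}$. So Theorem C applies to $T|_{A_{sa}}$ and gives a Jordan automorphism $J$.

We have $J(h)=|Th|=J_h(h)$. Therefore
$$J(h)u_h^*Tb=(Th)^*Tb=J(h)J(b)\qquad(b\in A_{sa}).$$
The element $J(h)$ is strictly positive, so its support in $A^{**}$ is $1$. It follows that
$$Tb=u_hJ(b),\qquad T(A_{sa})=u_hA_{sa}=\Phi_h(A_{sa}).\tag{8}$$
This proves (c).

For (b), replace $T$ by $\Phi_h^{-1}T$. We may then take $\Phi_h=\mathrm{id}$ and $u_h=1$, so $T$ agrees on $A_{sa}$ with a Jordan automorphism. In particular, $T(A_{sa})=A_{sa}$ and $T^{**}1=1$.

For $b\in A_{sa}$, $t\in\mathbb R$ and any state $\sigma$,
$$1+t\operatorname{Re}\sigma(T(ib))\le\|T^{**}(1+itb)\|\le(1+t^2\|b\|^2)^{1/2}.$$
Letting $t\to0$ from both sides shows that $T(ib)\in iA_{sa}$.

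Apply (8) to the local isometry $x\mapsto-iT(ix)$. It gives a unitary $s\in A^{**}$ with
$$sA_{sa}=-iT(iA_{sa})\subset A_{sa}.$$
As the weak\* limit of $sh^{1/n}$, the unitary $s$ is self-adjoint. Hence $A_{sa}=s^2A_{sa}\subset sA_{sa}$. Thus $T(iA_{sa})=iA_{sa}$, and $T$ is onto.

Part (a) is a special case of (b). ∎

*Proof of Corollary B.* Mori [Mo, Corollary 4.2] proved that, for a unital C\*-algebra, statement 1 is equivalent to the surjectivity of all real-linear local isometries. So it follows from Theorem A(b).

For statement 2, Theorem C gives $(Ta)^2=J(a)^2$ for $a\in A_{sa}$. If $a\ge0$, both $Ta$ and $J(a)$ are positive, so they are equal. Hence $T=J$.

Statement 3 is Theorem A(a) and (c) for $A=C_0(X)$. ∎

## 6. Proof of Theorem D

Regard a separable uniform algebra $\mathcal A$ as an algebra of functions on its Shilov boundary $K$. Then $K$ is compact and metrizable, and peak points are dense in it [Ga, Chapter II]. Every surjective linear isometry has the form $g\mapsto\tau\cdot(g\circ\phi)$, where $|\tau|=1$ and $\phi$ is a homeomorphism of $K$ [dLRW].

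Let $T$ be a local isometry. We prove that $T=\Phi_f$ for a comeagre set of $f\in\mathcal A$. Since automorphisms are isometries, this proves both assertions.

Write $\|f\|_E=\sup_E|f|$, with $\|f\|_\emptyset=0$. For nonempty open $U\subset K$, the condition $\|f\|_U>\|f\|_{\partial U}$ is open.

It is also dense. Given $f$ and $\varepsilon>0$, choose a peak point $x\in U$ with $|f(x)|>\|f\|_U-\varepsilon/3$. Choose $g\in\mathcal A$ of norm one with $|g|<1/3$ off $U$ and $|f(x)+\varepsilon g(x)|=|f(x)|+\varepsilon$. Then $f+\varepsilon g$ satisfies the condition.

Let $\mathcal B$ be a countable base of nonempty open sets. Take $f$ satisfying this condition for all $U\in\mathcal B$, and satisfying Lemma 3 for the seminorms $\|\cdot\|_U$ and $\|T(\cdot)\|_U$, where $U\in\mathcal B$. Write $\Phi_fg=\tau\cdot(g\circ\phi)$.

Given a nonempty open set $\Omega\subset K$, choose $U\in\mathcal B$ inside $\phi(\Omega)$. There is $y\in\Omega$ with $\phi(y)\in U$ and $|f(\phi(y))|=\|f\|_U$. Choose $U'\in\mathcal B$ with $y\in U'\subset\phi^{-1}(U)$. Then $\|Tf\|_{U'}=\|f\|_U$.

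Choose $|c|=1$ with $c\,(Tf)(y)=\|f\|_U$. The functionals
$$g\mapsto\operatorname{Re}\big(c\,(Tg)(y)\big),\qquad g\mapsto\operatorname{Re}\big(c\,(\Phi_fg)(y)\big)$$
support $\|T(\cdot)\|_{U'}$ and $\|\cdot\|_U$, respectively, at $f$. By Lemma 3 they coincide. Complex linearity gives $(Tg)(y)=(\Phi_fg)(y)$ for all $g$. Such points $y$ are dense, so $T=\Phi_f$. ∎

## 7. Sharpness

Theorem A fails without separability, already for $c_0(\Gamma)$ with $\Gamma$ uncountable. It also fails if pointwise agreement is weakened to pointwise approximation, already for $c_0$. Both examples are in [CM].

For real scalars, second countability in Corollary B(3) cannot be weakened to first countability, even for compact spaces. This contrasts with the complex theorem of [MZ].

**Example.** Let $D=[0,1]^2$, and let $K=D\times\{0,1\}$ be its Alexandroff duplicate. The points $(x,1)$ are isolated. The basic neighbourhoods of $(x,0)$ are the sets $(U\times\{0,1\})\setminus\{(x,1)\}$, with $U$ an open neighbourhood of $x$. This space is compact, Hausdorff and first countable.

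Extend $f\in C(K,\mathbb R)$ to a function $f^+$ on $K\sqcup\{*\}$ by
$$f^+(*)=m(f):=\int_Df(x,0)\,dx.$$
The set $\{x:f(x,0)=m(f)\}$ either equals $D$ or separates it, so it is uncountable. By continuity and compactness, $f(x,1)=f(x,0)$ for all but countably many $x$. Hence there is a convergent sequence of distinct points $x_n$ with $f(x_n,1)=m(f)$.

Send $*$ to $(x_1,1)$, send $(x_n,1)$ to $(x_{n+1},1)$, and fix all other points. This defines a homeomorphism $\phi_f:K\sqcup\{*\}\to K$ with $f^+=f\circ\phi_f$. Fix one such homeomorphism $\phi_0$. Then $Tf=f^+\circ\phi_0^{-1}$ is a local isometry of $C(K,\mathbb R)$ whose range has codimension one.
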